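\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[all]{xy}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\DB}{\underline{\Omega}^0}

\title{Semi-negativity for Du Bois families by counting sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Patakfalvi's theorem that $R^1 f_* \sO_X$ has nef
dual when $f : X \to Y$ is a flat, projective family of Du Bois schemes. The
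proof counts global sections on finite covers of a curve, and it applies to
every $R^i f_* \sO_X$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof that the vector bundles
$R^i f_* \sO_X$ of a Du Bois family $f : X \to Y$ are anti-nef, that is, have
nef duals. For smooth families this goes back to Griffiths' curvature
computation \cite{Gri70}. For Du Bois families with connected fibers of pure
dimension, the case $i=1$ is the main theorem of Patakfalvi's article
\cite{Pat15}. We will not need these restrictions on $i$ or on the fibers.

\begin{theorem}
\label{thm:main}
Let $f : X \to Y$ be a flat, projective morphism over $\bC$ with Du Bois
fibers. Then for every $i$ the sheaf $R^i f_* \sO_X$ is an anti-nef vector
bundle. Equivalently, $R^{-i} f_* \omega_{X/Y}^{\bullet}$ is a nef vector
bundle.
\end{theorem}

Setting $i=1$ gives \cite[Theorem 1.1]{Pat15}. (In the arXiv version, the
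sheaf $R^{-1} f_* \omega_{X/Y}^{\bullet}$ is misprinted in that statement as
$R^{1} f_* \omega_{X/Y}^{\bullet}$.)

\begin{remark}
The proof in \cite{Pat15} applies Viehweg's fiber product trick \cite{Vie83}
to relative dualizing complexes. It uses Bhatt's splitting theorem
\cite{Bha10}, the theorem that Du Bois singularities deform \cite{KS16}, and an
injectivity theorem obtained from \cite{Sch07} and \cite{Fuj09}. Related
semi-positivity theorems for reducible fiber spaces have been proved with
variations of mixed Hodge structure \cite{FF14}, with mixed Hodge modules
\cite{FFS14}, and with vanishing theorems and fiber products \cite{Fuj15}. None
of these tools is used here. We need only two classical properties of Du Bois
singularities, stated in Section~\ref{subsec:quoted}, and neither of them
concerns positivity.
\end{remark}

Theorem~\ref{thm:main} rests on the following bound, proved in
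Section~\ref{sec:bound}.

\begin{theorem}
\label{thm:bound}
Let $f : X \to Y$ be a flat, projective morphism with Du Bois fibers onto a
smooth, projective curve. Then for every $i$ and every $y_0 \in Y$,
\[
h^0(Y, R^i f_* \sO_X) \leq \dim H^i(X_{y_0}, \bC).
\]
\end{theorem}

The right side does not change when $Y$ is replaced by a finite cover. On the
other hand, a line subbundle of positive degree would acquire arbitrarily many
sections on suitable covers. Hence there is no such subbundle.

\begin{remark}
The ingredients have well-known precedents. Controlling coherent cohomology by
a surjection from singular cohomology is the method of Du Bois and Jarraud
\cite{DBJ74}. Together with extracting roots of sections, it also underlies the
vanishing and injectivity theorems of Koll\'ar and Esnault--Viehweg
\cite{Kol86,EV92}; see \cite[Chapters 9 and 12]{Kol95}. Theorem~\ref{thm:bound}
is a weak relative of the theorem of the fixed part \cite[\S 4.1]{Del71}, and of
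the classical inequality $q(X) - g(Y) \leq q(F)$ for a smooth projective variety
fibered over a curve with general fiber $F$. The point of this note is that so
crude a bound, being uniform over all covers, already implies semi-negativity.
We do not know of an earlier use of this observation.
\end{remark}

\subsection{Notation}

Schemes are separated and of finite type over $\bC$, and points are closed
points. A \emph{curve} is smooth, projective and connected, and a \emph{cover}
is a finite morphism of curves. A vector bundle $\sE$ on a scheme $Y$ is
\emph{anti-nef} if $\sE^*$ is nef. This means that for every morphism
$\nu : C \to Y$ from a curve, every line subbundle of $\nu^* \sE$ has degree at
most zero. For a projective morphism $f : X \to Y$ we put
$\omega_{X/Y}^{\bullet} := f^! \sO_Y$. Cohomology with coefficients in $\bC$ is
taken in the Euclidean topology. For proper $X$, the inclusion
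$\bC \subseteq \sO_{X^{\mathrm{an}}}$ and GAGA give a natural map
$H^i(X,\bC) \to H^i(X,\sO_X)$.

\subsection{Quoted results}
\label{subsec:quoted}

Every scheme $X$ carries a complex $\DB_X$, which depends only on
$X_{\mathrm{red}}$, and a morphism $\sO_X \to \DB_X$ in the derived category.
Both are functorial in $X$. The scheme $X$ is \emph{Du Bois} if this morphism
is an isomorphism. The first fact below is the basic property of $\DB_X$, and
it holds with no assumption on the singularities of $X$.

\begin{fact}[{\cite{Del74,DB81}; see \cite[Lemma 2.1]{KS16}}]
\label{fact:hodge}
If $X$ is proper, then for every $i$ the composition
$H^i(X,\bC) \to H^i(X,\sO_X) \to \bH^i(X,\DB_X)$ is surjective.
\end{fact}

The second fact is also the starting point of \cite{Pat15}.

\begin{fact}[{\cite{DBJ74}, \cite[Th\'eor\`eme 4.6]{DB81}; see
\cite[Theorem 7.8]{KK10}}]
\label{fact:base_change}
If $f : X \to Y$ is flat and projective with Du Bois fibers, then every
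$R^i f_* \sO_X$ is locally free and compatible with arbitrary base change.
\end{fact}

\section{The proof of semi-negativity}
\label{sec:semi_negativity}

In this section we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:bound}.
The essential case is that of a curve base.

\begin{proposition}
\label{prop:curve}
If $f : X \to Y$ is a flat, projective morphism with Du Bois fibers onto a
curve, then every line subbundle of $R^i f_* \sO_X$ has degree at most zero.
\end{proposition}

The proof requires one elementary lemma.

\begin{lemma}
\label{lem:roots}
Let $\sL$ be a line bundle of positive degree on a curve $Y$. Then for every
integer $r>0$ there is a cover $\tau : Z \to Y$ such that
$h^0(Z,\tau^* \sL) \geq r$.
\end{lemma}

\begin{proof}
Choose distinct points $y_1, \dots, y_r \in Y$. Since $\sL$ is ample, for
$N \gg 0$ there are sections $s_1, \dots, s_r$ of $\sL^N$ such that
$s_j(y_k) \neq 0$ exactly when $j=k$. Fix a non-zero rational section $u$ of
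$\sL$ and write $s_j = g_j u^N$ with $g_j \in \bC(Y)$. Let $\tau : Z \to Y$ be
the normalization of $Y$ in a finite field extension of $\bC(Y)$ that contains
an $N$-th root $h_j$ of each $g_j$.

The rational section $t_j := h_j \, \tau^* u$ of $\tau^* \sL$ satisfies
$t_j^N = \tau^* s_j$, so it has no poles. If $z_k \in Z$ lies over $y_k$, then
$t_j(z_k) \neq 0$ exactly when $j=k$. Hence $t_1, \dots, t_r$ are linearly
independent.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:curve}]
Suppose that $\sL \subseteq R^i f_* \sO_X$ is a line subbundle of positive
degree. Fix $y \in Y$ and set $b := \dim H^i(X_y,\bC)$. By
Lemma~\ref{lem:roots} there is a cover $\tau : Z \to Y$ with
$h^0(Z,\tau^* \sL) > b$. The base change $f' : X' = X \times_Y Z \to Z$ is flat
and projective with Du Bois fibers, and its fiber at any point over $y$ is
$X_y$. By Fact~\ref{fact:base_change}, $\tau^* \sL$ is a subbundle of
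$\tau^* R^i f_* \sO_X \cong R^i f'_* \sO_{X'}$. Applying
Theorem~\ref{thm:bound} to $f'$, we obtain the contradiction
\[
b < h^0(Z,\tau^* \sL) \leq h^0(Z, R^i f'_* \sO_{X'}) \leq b. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Fact~\ref{fact:base_change}, $R^i f_* \sO_X$ is a vector bundle, and its
pullback along a morphism $C \to Y$ from a curve is the corresponding bundle of
the family $X \times_Y C \to C$. So it is anti-nef by
Proposition~\ref{prop:curve}.

It remains to identify its dual. Grothendieck duality \cite{Har66} gives
$Rf_* \omega_{X/Y}^{\bullet} \cong R\sHom(Rf_* \sO_X, \sO_Y)$. Since all the
sheaves $R^q f_* \sO_X$ are locally free, we have
$\sExt^p(R^q f_* \sO_X, \sO_Y)=0$ for $p>0$. Therefore
$R^{-i} f_* \omega_{X/Y}^{\bullet} \cong (R^i f_* \sO_X)^*$.
\end{proof}

\section{Bounding the number of sections}
\label{sec:bound}

We now prove Theorem~\ref{thm:bound}. We show that every section of
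$R^i f_* \sO_X$ comes from a class in $H^i(X,\bC)$, and that the section depends
only on the restriction of this class to one fiber.

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Put $\sE := R^i f_* \sO_X$. By Fact~\ref{fact:base_change}, $\sE$ is a vector
bundle whose fiber at $y \in Y$ is $H^i(X_y,\sO_{X_y})$. Let
\[
e : H^i(X,\sO_X) \to H^0(Y,\sE)
\]
be the edge map of the Leray spectral sequence. The value of the section $e(a)$
at $y$ is $a|_{X_y}$. The map $e$ is surjective, because coherent sheaves on the
curve $Y$ have no cohomology in degrees $\geq 2$. For each $y \in Y$,
restriction to $X_y$ gives a commutative diagram
\begin{equation}
\label{eq:diagram}
\vcenter{\xymatrix{
H^i(X,\bC) \ar[r]^-{\alpha} \ar[d] &
H^i(X,\sO_X) \ar[r]^-{\beta} \ar[d] &
\bH^i(X,\DB_X) \ar[d] \\
H^i(X_y,\bC) \ar[r] &
H^i(X_y,\sO_{X_y}) \ar[r]^-{\cong} &
\bH^i(X_y,\DB_{X_y}),
}}
\end{equation}
in which the lower right arrow is an isomorphism because $X_y$ is Du Bois. Set
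\[
\sigma := e \circ \alpha : H^i(X,\bC) \to H^0(Y,\sE).
\]

\emph{Step 1: $\sigma$ is surjective.} Write a given section of $\sE$ as $e(a)$.
By Fact~\ref{fact:hodge} there is a class $c \in H^i(X,\bC)$ with
$\beta(\alpha(c)) = \beta(a)$. By the right square of \eqref{eq:diagram},
$\alpha(c)$ and $a$ have the same restriction to every fiber. Thus $\sigma(c)$
and $e(a)$ take the same value at every point of $Y$, so they are equal.

\emph{Step 2: if $c \in H^i(X,\bC)$ and $c|_{X_{y_0}}=0$, then $\sigma(c)=0$.}
Since $f$ is proper,
\[
H^i(X_{y_0},\bC) = \varinjlim_{\Delta} H^i(f^{-1}(\Delta),\bC),
\]
where $\Delta$ runs over small open discs around $y_0$. Hence $c$ vanishes on
$f^{-1}(\Delta)$ for some $\Delta$, and therefore on $X_y$ for all
$y \in \Delta$. By the left square of \eqref{eq:diagram}, the section
$\sigma(c)$ vanishes at every point of $\Delta$. A section of a vector bundle on
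a curve with infinitely many zeros is zero.

By the two steps, $H^0(Y,\sE)$ is a quotient of the image of
$H^i(X,\bC) \to H^i(X_{y_0},\bC)$. This gives the bound.
\end{proof}

\begin{remark}
The argument also applies to a flat, projective family over a curve $Y$ whose
fibers are Du Bois only over a dense open set $U$. In this case let $\sE$ be
$R^i f_* \sO_X$ modulo torsion. The map $e$ is still surjective, because a
torsion sheaf on $Y$ has no $H^1$. Steps 1 and 2 go through using only points
of $U$, so $h^0(Y,\sE) \leq \dim H^i(X_{y_0},\bC)$ for $y_0 \in U$. Covers are
flat, so the formation of $\sE$ commutes with them, and the proof of
Proposition~\ref{prop:curve} shows that $\sE$ is anti-nef. If $X$ is a smooth
variety and $i = \dim X - 1$, then $\sE^* \cong f_* \omega_{X/Y}$ by relative
duality. We thus recover the projective case of Fujita's theorem \cite{Fuj78}
that $f_* \omega_{X/Y}$ is nef.
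\end{remark}

\end{document}
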